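\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\cc}{{\rm c.c.}}
\newcommand{\refl}{{\rm refl.}}
\begin{document}

\begin{center}
{\bf M\"obius invariance and integrability of the next-to-leading BKP equation\\
for the adjoint representation in planar $N=4$ SUSY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the next-to-leading kernel for adjoint states of any number $n$ of reggeized gluons in planar $N=4$ SUSY, assembled from the known two- and three-reggeon vertices. A local similarity transformation makes it M\"obius invariant in momentum space for every $n$. A second explicit transformation reduces it to a combination of the commuting charges of the leading order spin chain. Integrability therefore survives in the next-to-leading order, and the eigenvalues are sums of $n-1$ two-reggeon eigenvalues.
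\end{abstract}

\section{Introduction}

The energy dependence of gauge theory amplitudes in the Regge limit is governed by the BFKL equation~\cite{BFKL} for two reggeized gluons and by the BKP equation~\cite{BKP} for a larger number of them. In planar $N=4$ SUSY, states in the adjoint representation produce the Mandelstam cuts which are missing in the BDS ansatz~\cite{BDS,BLS}. For two reggeons these states are well understood. Their eigenvalues in the next-to-leading order (NLO) were found in~\cite{FL}. Fadin, Fiore, Lipatov and Papa~\cite{FFLP} then constructed the similarity transformation which makes the NLO kernel M\"obius invariant in momentum space. Expressions to all orders were later proposed on the basis of flux tube integrability~\cite{BCS,allorder}.

Less is known for $n\ge3$ reggeons, which contribute starting from eight external particles. In the leading order (LO) their kernel is the Hamiltonian of an integrable open spin chain~\cite{Lopen,DM}, a relative of the closed chain of the singlet channel~\cite{closed}; see~\cite{CH} for the role of dual conformal symmetry. Calculations of the three-reggeon cut, including the recent one through four loops, treat this exchange in the leading approximation~\cite{Bartels8,DLZ}. In the NLO a connected $3\to3$ vertex appears. It was calculated by Bartels, Fadin, Lipatov and Vacca~\cite{BFLV}, who raised the question whether integrability holds in this order. Conformal symmetry of the NLO evolution in \emph{coordinate} space has been established~\cite{coord}. We know of no earlier derivation of momentum space M\"obius invariance, or of integrability, for the NLO kernel with $n\ge3$.

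Here we derive both properties for all $n$. Section 2 extends the result of~\cite{FFLP} to $n$ reggeons. Section 3 presents the main result, Eq.~(\ref{main}), which is proved in Section 4. It shows that the NLO kernel is a deformation of the LO chain by a boost operator and a bilocal operator. Deformations of this type were introduced by Bargheer, Beisert and Loebbert~\cite{BBL} for the spin chains describing anomalous dimensions.

\section{Standard and M\"obius invariant forms of the $n$-reggeon kernel}

We use complex transverse momenta $q_i=x_i-x_{i-1}$, $i=1,\dots,n$. The points $x_0,x_n$ are fixed, and $q=x_n-x_0$. Amputated wave functions depend on $x_1,\dots,x_{n-1}$, and their scalar product has the M\"obius invariant measure
\[
\frac{|q|^2}{|q_1\cdots q_n|^2}\prod_{i=1}^{n-1}\frac{d^2x_i}{\pi}\,.
\]
They are taken H\"older continuous, with at most logarithmic growth. In accordance with gauge invariance they vanish when any $q_i\to0$, faster than any power of $1/\ln|q_i|$. Operator identities are understood between such functions.

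An operator \emph{moves} the point $x_i$ if it integrates over the corresponding argument $x_i'$ of the wave function. Its kernel refers to the plain measure $d^2x_i'$, and $k_i=x_i-x_i'$. Terms are called one-point, two-point, etc., by the number of points they move. A bar denotes complex conjugation of a number or of a kernel. Juxtaposed operators are composed, while a dot means that a kernel is multiplied by a function.

Put $a=\alpha_sN_c/(2\pi)$, $\mu_i=\ln|q_i|^2$, $\partial_i=\partial/\partial x_i$, and
\begin{equation}
L_i\phi=\ln(-e^{2\gamma_E}\partial_i\bar\partial_i)\,\phi
=-\lim_{\epsilon\to0}\Big[\int_{|k_i|>\epsilon}\frac{d^2x_i'}{\pi|k_i|^2}\,\phi(x_i')+\phi(x_i)\ln\epsilon^2\Big].
\label{L}
\end{equation}
The two helicities of the gluon exchanged between reggeons $i$ and $i+1$ give the Hermitian operators
\[
r_i=\bar q_iq_{i+1}\,L_i\,(\bar q_iq_{i+1})^{-1}
\]
and $\bar r_i$. The LO kernel, with the trajectory of the total momentum subtracted, is $a\K^B$, where
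\begin{equation}
\K^B=\ln|q|^2-\tfrac12(H+\bar H),\qquad H=\sum_{i=1}^n\mu_i+\sum_{i=1}^{n-1}r_i\,.
\end{equation}
For a single pair it reduces to $\K^B_i=\ln|q_i+q_{i+1}|^2-\mu_i-\mu_{i+1}+K_i$, with the real emission part $K_i=-(r_i+\bar r_i)/2$.

M\"obius invariant operators of one pair are convolutions in $\ln z$, $z=q_i/q_{i+1}$, and hence commute with each other. We identify them with their eigenvalues on $|z|^{2i\nu}(z/\bar z)^{m/2}$. In particular,
\begin{equation}
\mu_i+r_i+\mu_{i+1}-\ln|q_i+q_{i+1}|^2=E_+
=\psi(1+\tfrac m2+i\nu)+\psi(1+\tfrac m2-i\nu)-2\psi(1),
\label{Eplus}
\end{equation}
and $\K_i^B=-E$ with $E=[E_+(\nu,m)+E_+(\nu,-m)]/2$. Primes on $E$ and $E_+$ denote derivatives in $\nu$, and $\Delta=\nu^2+m^2/4$.

Our first input is the result of~\cite{FFLP}, combined with the eigenvalues in Eqs.~(22)--(24) of~\cite{FL}. The standard NLO kernel of a pair, with the trajectory of its total momentum subtracted, is $\omega(\nu,m)+a^2[\K_i^B,O_i]$, where
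\begin{gather}
O_i=\tfrac14[\mu_i+\mu_{i+1},K_i],\qquad
\omega(\nu,m)=-a(1-a\zeta(2))E+a^2(3\zeta(3)+f),\nonumber\\
f=-\frac{E''}{4}-\frac{\nu E'}{2\Delta}\,.\label{f}
\end{gather}
Up to a constant, the trajectory is $-a(1-a\zeta(2))\ln|q|^2$.

The second input is the $3\to3$ vertex. Two-point terms will always be written for the link $(x_1,x_2)$; a subscript $i$ shifts them to $(x_i,x_{i+1})$. Let
\[
p=x_2-x_1',\qquad \tilde p=x_2'-x_1,\qquad p\tilde p=q_2q_2'-k_1k_2,\qquad N=\pi^2|k_1k_2|^2,
\]
and introduce the ratios
\begin{gather}
A=\frac{q_1p}{q_1'q_2'},\qquad B=\frac{\tilde pq_3}{q_2'q_3'},\qquad
I=\frac{q_2}{q_2'},\qquad J=\frac{q_1q_3}{q_1'q_3'},\nonumber\\
t=\frac{k_1k_2q_3}{p\,q_2'q_3'},\qquad w=\frac{k_1k_2q_1}{\tilde p\,q_1'q_2'}\,.\label{ratios}
\end{gather}
No integration is needed to compose operators which move different points. One finds
\begin{equation}
r_1r_2=C+T,\qquad r_2r_1=C+\tilde T,\qquad r_1\bar r_2=\bar r_2r_1=\frac{I\bar J}{N},\qquad C=\frac{B\bar A}{N},
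\label{products}
\end{equation}
where $1/|k_i|^2$ is regularized as in Eq.~(\ref{L}), and
\begin{equation}
T=\frac{t\bar A}{N}=\frac{\bar q_1q_3\,\bar p}{\pi^2\bar k_1\bar k_2\,\bar q_1'q_3'\,p\,|q_2'|^2},
\qquad \tilde T=\frac{B\bar w}{N}=T^\dagger .
\end{equation}
We denote by ``$\refl$'' the terms obtained by the reflection $x_j\leftrightarrow x_{3-j}$, $x_1'\leftrightarrow x_2'$ followed by complex conjugation. It exchanges $r_1\leftrightarrow r_2$ and $T\leftrightarrow\tilde T$, and leaves $C$ unchanged.

The vertex in Eq.~(63) of~\cite{BFLV}, whose $k_3$ is our $-k_2$, gives the contribution $a^2W$. With the propagators attached to the primed momenta,
\begin{equation}
W=\frac14\,T\cdot\ln\frac{|p|^2}{|k_1k_2|}+\refl+\cc
\label{W}
\end{equation}
Here and below $\cc$ applies to everything before it. For three neighbours on a planar chain the colour factor is the one of $K_1K_2$, because the same diagrams give the iteration of the LO kernel at large relative rapidity $y$ of the two gluons. The normalization in Eq.~(\ref{W}) respects this:
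\begin{gather*}
W=\int dy\,\big[F(y)-\theta(y)K_1K_2-\theta(-y)K_2K_1\big],\\
4F=C+r_1\bar r_2+\frac{T}{1+e^{-y}|k_1k_2|/|p|^2}+\frac{\tilde T}{1+e^{y}|k_1k_2|/|\tilde p|^2}+\cc
\end{gather*}

We now add the $n$ trajectories, the real parts of the kernels of neighbouring pairs and the vertices of neighbouring triples, and subtract the trajectory of $q$. This gives the standard planar $n\to n$ kernel
\begin{equation}
\K=a(1-a\zeta(2))\K^B+a^2\sum_{i=1}^{n-1}\Big(3\zeta(3)+f_i+[\K_i^B,O_i]\Big)+a^2\sum_{i=1}^{n-2}W_i\,.
\label{standard}
\end{equation}
All our results for adjoint states refer to this operator.

Let $O=\sum_iO_i$ and
\[
\K_c=\K-a^2[\K^B,O]=e^{aO}\K e^{-aO}+{\cal O}(a^3).
\]
We show that $\K_c$ is M\"obius invariant. Since $[\K^B,O_i]=[\K_i^B+K_{i-1}+K_{i+1},O_i]$, we have
\begin{equation}
\K_c=a(1-a\zeta(2))\K^B+a^2\sum_i\big(3\zeta(3)+f_i\big)+a^2\sum_iW_i^c,
\label{Kc}
\end{equation}
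with $W^c=W+[O_1,K_2]+[O_2,K_1]$. The definition of $O_i$ gives
\[
O_1K_2-K_1O_2=\frac14K_1K_2\cdot\ln\Big|\frac{q_1q_3'q_2q_2'}{q_1'q_3\,p^2}\Big|^2,
\]
and the other two terms follow by reflection. Inserting $4K_1K_2=T+C+r_1\bar r_2+\cc$, we obtain
\begin{equation}
16W^c=(T\cdot\ell+\refl)-2(C+r_1\bar r_2)\cdot\Lambda+\cc,
\label{Wc}
\end{equation}
where
\[
\ell=\ln\Big|\frac{q_1q_3'q_2q_2'\,p^2}{q_1'q_3\,k_1^2k_2^2}\Big|^2,\qquad
\Lambda=\ln\Big|\frac{p\tilde p}{q_2q_2'}\Big|^2 .
\]
The logarithm $\Lambda$ vanishes at $k_1=0$ and at $k_2=0$, so Eq.~(\ref{Wc}) needs no regularization there.

Only the inversion $x\to1/x$ has to be checked. In the arguments of $\ell$ and $\Lambda$ each point occurs equally often in the numerator and in the denominator, so both are invariant. Each ratio~(\ref{ratios}), divided by $k_1k_2$, acquires the factor $(x_1'x_2')^2$. Hence $W^c\,d^2x_1'd^2x_2'$ is invariant. The operators $f_i$ and $\K_i^B$ are invariant, and so is the difference
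\[
\K^B-\sum_i\K_i^B=\ln\Big|\frac{q\,q_2\cdots q_{n-1}}{\prod_i(q_i+q_{i+1})}\Big|^2 .
\]
Thus \emph{the kernel~(\ref{Kc}) is M\"obius invariant for every $n$}.

\section{Similarity transformation to the integrable form}

The LO charges are generated by the Baxter operator
\begin{equation}
Q(\lambda)=e^{\lambda\mu_1}e^{\lambda r_1}e^{\lambda\mu_2}\cdots e^{\lambda r_{n-1}}e^{\lambda\mu_n},\qquad
\ln Q=\lambda H+\frac{\lambda^2}{2}Z_2+\frac{\lambda^3}{3}Z_3+\dots,
\label{Q}
\end{equation}
and by the operator $\bar Q(\lambda)$ in which $r_i$ is replaced by $\bar r_i$. All these operators commute. They have common eigenfunctions $\Psi$, labelled by $n-1$ pairs $(\nu_j,m_j)$, on which
\begin{equation}
\ln Q(\lambda)=\lambda\ln|q|^2+\sum_{j=1}^{n-1}\int_0^\lambda d\lambda'\,E_+(\nu_j+i\lambda',m_j).
\label{Qeig}
\end{equation}
For $\bar Q$ one replaces $m_j$ by $-m_j$. These are LO facts~\cite{Lopen,DM}; for completeness of the eigenfunctions see~\cite{Man}. To fix the conventions we derive them briefly, by the method of~\cite{DKM,DM}.

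For a pair $\alpha=(\alpha_+,\alpha_-)$ with integer difference put
\[
s_{2i-1}(\alpha)=q_i^{\alpha_+}\bar q_i^{\,\alpha_-},\qquad
s_{2i}(\alpha)=(-ie^{\gamma_E}\partial_i)^{\alpha_+}(-ie^{\gamma_E}\bar\partial_i)^{\alpha_-}.
\]
A number stands for a pair with equal entries. Let $\sigma=(1,-1)$, $\Pi=q_1\cdots q_n$ and $R(\alpha,\beta)=s_1(\alpha)s_2(\beta)s_3(\alpha)\cdots s_{2n-1}(\alpha)$. Then
\[
Q(\lambda)=\Pi R(\lambda-\sigma,\lambda)\bar\Pi^{-1},\qquad
\bar Q(\lambda)=\bar\Pi R(\lambda+\sigma,\lambda)\Pi^{-1},
\]
which also defines them for pairs $\lambda$. Repeated use of the star-triangle relation $s_j(\alpha)s_{j+1}(\alpha+\beta)s_j(\beta)=s_{j+1}(\beta)s_j(\alpha+\beta)s_{j+1}(\alpha)$ gives
\begin{gather}
s_1(\lambda-\kappa)P_l(\lambda,\kappa)=P_l(\kappa,\lambda)s_l(\lambda-\kappa),\label{braid}\\
P_l(\lambda,\kappa)=\prod_{j=1}^{l-1}s_{j+1}(\lambda-\sigma_j)s_j(\kappa-\sigma_j),\nonumber
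\end{gather}
where $j$ increases to the right, $\sigma_j=0$ for odd $j$ and $\sigma_j=\sigma$ for even $j$. Therefore
\[
Q(\lambda)\bar Q(\kappa-\sigma)=\Pi s_1(\lambda-\sigma)P_{2n-1}(\lambda,\kappa)s_{2n-1}(\kappa)\Pi^{-1}
\]
is symmetric in $\lambda$ and $\kappa$. At $\kappa=\sigma$ this gives $\bar Q(\lambda-\sigma)=Q(\sigma)^{-1}Q(\lambda)$, so $Q(\lambda)Q(\sigma)^{-1}Q(\kappa)$ is symmetric. Taking first $\kappa=0$ and then any $\kappa$ proves commutativity.

Let $d_i$ turn a wave function of $n-1$ reggeons into the $n$-reggeon function independent of $x_i$. Operators to the right of $d_i$ act on the shorter chain. For $\kappa=(i\nu+m/2,\,i\nu-m/2-1)$ define
\[
Y=\bar\Pi\,s_1(\kappa)s_2(\kappa-\sigma)\cdots s_{2n-3}(\kappa)\;s_{2n-1}(\sigma-\kappa-1)\,d_{n-1}\Pi^{-1}.
\]
By Eq.~(\ref{braid}), with $\alpha=\lambda-\kappa$,
\[
Q(\lambda)Y=\Pi s_1(\kappa-\sigma)P_{2n-2}(\kappa,\lambda)\,s_{2n-2}(\alpha)s_{2n-1}(\alpha-1)\,d_{n-1}\Pi^{-1}.
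\]
By Fourier transformation, the last two factors $s$ give $\delta^{(2)}(q_n)$ times a coefficient proportional to $e^{\gamma_E(\alpha_++\alpha_-)}\Gamma(\alpha_-)/\Gamma(1-\alpha_+)$. The $\lambda$-dependent factors of $P_{2n-2}$ then combine into $\bar Q(\lambda-\sigma)=Q(\sigma)^{-1}Q(\lambda)$ of the shorter chain. Comparing with $\lambda=0$, we get
\[
Q(\lambda)Y=YQ(\lambda)\exp\int_0^\lambda d\lambda'E_+(\nu+i\lambda',m).
\]
Iteration from $n=1$ proves Eq.~(\ref{Qeig}), and the shift of $\lambda$ by $\sigma$ gives the eigenvalue of $\bar Q$.

Put $e_i=[r_i,\mu_{i+1}-\mu_i]=iE_+'$ and $\tau=[r_1,r_2]=T-\tilde T$. The Baker--Campbell--Hausdorff formula gives
\begin{align}
Z_2&=\sum_ie_i+\sum_i\tau_i,\nonumber\\
Z_3&=-\frac12\sum_i(E_+'')_i+\sum_i\Big(\frac14[r_1-r_2,\tau]+[\mu_1-\mu_3,\tau]+G\Big)_i\nonumber\\
&\quad+\sum_i[r_i,[r_{i+1},r_{i+2}]],\label{Z3}
\end{align}
where $2G=[[r_1,\mu_2],r_2]+[r_1,[\mu_2,r_2]]$. The one-point term of $Z_3$ was read off from Eq.~(\ref{Qeig}) at $n=2$.

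The generator of the transformation has two parts. The first is the boost of $Z_2$,
\[
{\cal B}=\sum_j j\,e_j+\sum_j(j+\tfrac12)\,\tau_j\,.
\]
For the second we need the operators $v_i,v_i'$ which move $x_i$ and have the kernels
\begin{equation}
v_i=\frac{q_i+q_{i+1}}{\pi\bar k_i\,q_i'q_{i+1}'}\,\frac{\bar q_i}{\bar q_i'},\qquad
v_i'=\frac{q_i+q_{i+1}}{\pi\bar k_i\,q_i'q_{i+1}'}\,\frac{\bar q_{i+1}}{\bar q_{i+1}'}\,.
\label{v}
\end{equation}
We also need $c_i=d_i^\dagger$, which integrates over $x_i$ with the weight $|q_i+q_{i+1}|^2/(\pi|q_iq_{i+1}|^2)$. The common factor in Eq.~(\ref{v}) equals $(q_i/q_i'-q_{i+1}/q_{i+1}')/(\pi|k_i|^2)$, from which
\begin{equation}
v_i-v_i'=d_ic_i,\qquad v_i-\bar v_i=v_i'-\bar v_i'=r_i-\bar r_i,\qquad v_i^\dagger=-\bar v_i'.
\label{vprop}
\end{equation}
The reflection sends $v_1\to-\bar v_2'$ and $v_1'\to-\bar v_2$. The eigenvalue of $v_i$ is $1/(i\nu+m/2)$, so that $v_i+\bar v_i=-2i\nu/\Delta$ away from $\nu=m=0$. Define
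\begin{gather*}
g_i=\sum_{j<i}(-1)^{i-j}c_j,\qquad u_i=v_i+d_ig_i=v_i'-d_ig_{i+1},\\
S_i=\sum_{j\le i}\mu_j-\sum_{j>i}\mu_j-\sum_{j<i}K_j+\sum_{j>i}K_j,\qquad
\Xi=\sum_{i=1}^{n-1}S_i(u_i+\bar u_i).
\end{gather*}

Our main result is that, \emph{for every $n\ge2$},
\begin{equation}
\K_c=\Omega+a^2[X,\K^B]=e^{aX}\,\Omega\,e^{-aX}+{\cal O}(a^3),
\label{main}
\end{equation}
\emph{where}
\begin{align}
\Omega&=a(1-a\zeta(2))\K^B+a^2\Big[3(n-1)\zeta(3)+\frac14(Z_3+\bar Z_3)\Big],\nonumber\\
X&=-\frac12({\cal B}+\bar{\cal B})+\frac18(\Xi-\Xi^\dagger).\label{X}
\end{align}

Since $\Omega$ is a combination of LO charges, the operators $Q+a[X,Q]$ and $\bar Q+a[X,\bar Q]$ commute with each other and with $\K_c$ to NLO accuracy. The functions $(1+aX)\Psi$ solve the NLO equation. By Eq.~(\ref{Qeig}) their eigenvalues are
\begin{equation}
\omega_n=\sum_{j=1}^{n-1}\Big[-a(1-a\zeta(2))E+a^2\Big(3\zeta(3)-\frac{E''}4\Big)\Big]_{\nu_j,m_j}
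=\sum_{j=1}^{n-1}\omega(\tilde\nu_j,m_j)+{\cal O}(a^3),
\label{spectrum}
\end{equation}
where $\tilde\nu=\nu-a\nu/(2\Delta)$. The eigenfunctions are understood as wave packets which avoid $\nu_j=m_j=0$, where this shift is singular already for $n=2$. For two reggeons $\tilde\nu$ is the M\"obius quantum number, and $\nu$ plays the role of the rapidity used in~\cite{BCS}. The states which dominate in the LO have $\nu_j=0$, $|m_j|=1$, and for them
\[
\omega_n=(n-1)\big[a(1-a\zeta(2))(4\ln2-2)-4a^2(\zeta(3)-1)\big].
\]

\section{Explicit calculation of the commutators}

Put ${\cal A}=Z_3+[{\cal B},H+\bar H]$ and $\Theta=[\Xi,H]$. Since $\bar\Xi=\Xi$, Eq.~(\ref{main}) is equivalent to
\begin{equation}
16\sum_if_i+16\sum_iW_i^c=4{\cal A}-\Theta-\Theta^\dagger+\cc
\label{goal}
\end{equation}

\paragraph{Integrals.}
All integrations reduce to the elementary formula, valid for $\sum\alpha_j=\sum\beta_l=0$,
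\begin{equation}
\int\frac{d^2y}{\pi}\sum_j\frac{\alpha_j}{y-b_j}\sum_l\frac{\bar\beta_l}{\bar y-\bar b_l'}
=-\sum_{j,l}\alpha_j\bar\beta_l\ln|b_j-b_l'|^2 .
\label{master}
\end{equation}
If two points coincide and a disc of radius $\epsilon$ around them is removed, their distance is replaced by $\epsilon$. Together with Eq.~(\ref{L}) this gives, for $L$ acting on $y$,
\begin{equation}
L\,\frac1{(y-b)(\bar y-\bar b')}=\frac1{(y-b)(\bar y-\bar b')}\,\ln\frac{|b-b'|^2}{|y-b|^2|y-b'|^2}\,.
\label{Lint}
\end{equation}
The kernel $T$ depends on $x_1$ only through $\bar q_1/\bar k_1$, and on $x_2'$ only through $1/(\bar k_2|q_2'|^2q_3')$. Hence
\begin{align}
(r_1+\mu_2)T&=T\cdot\ln|p/k_1|^2,& T(r_2+\mu_2)&=T\cdot\ln|p/k_2|^2,\nonumber\\
v_1T&=T\cdot\ln\Big|\frac{pq_1}{q_2q_1'}\Big|^2,& Tv_2&=T\cdot\ln\Big|\frac{pq_3'}{q_2'q_3}\Big|^2.
\label{four}
\end{align}
The first line is Eq.~(\ref{Lint}). The second is Eq.~(\ref{master}) with $\alpha=\beta=(1,-1)$ and, respectively, $b=(x_0,x_2)$, $b'=(x_1',x_1)$ and $b=(x_1',x_3)$, $b'=(x_2',x_2)$.

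One more product is required. Using
\begin{gather}
B-J=-\frac{k_1q_3(q_1'+q_2')}{q_1'q_2'q_3'},\qquad
A-J=\frac{k_2q_1(q_2'+q_3')}{q_1'q_2'q_3'},\nonumber\\
A-I=\frac{k_1(q_1+q_2)}{q_1'q_2'}\label{diff}
\end{gather}
and partial fractions in the intermediate position $y$ of the first point, we find
\begin{align*}
N\,Tv_1'&=(B-J)\int\frac{d^2y}\pi\Big(\frac1{y-x_2}-\frac1{y-x_2'}\Big)
\Big(\frac{\bar I}{\bar y-\bar x_1}-\frac{\bar A}{\bar y-\bar x_1'}+\frac{\bar A-\bar I}{\bar y-\bar x_0}\Big)\\
&=(B-J)\big[\bar I\ln|\tilde p/q_2|^2+\bar A\ln|p/q_2'|^2-(\bar A-\bar I)\xi\big],
\end{align*}
where $\xi=\ln|(q_1+q_2)/(q_1'+q_2')|^2$. Hermitian conjugation exchanges $A\leftrightarrow\bar B$, $I\leftrightarrow\bar J$ and the first two logarithms, and reverses the sign of $\xi$. Thus
\[
-N\,\bar v_1\tilde T=(\bar A-\bar I)\big[J\ln|p/q_2'|^2+B\ln|\tilde p/q_2|^2+(B-J)\xi\big].
\]
In the sum $\xi$ cancels, and both remaining logarithms have the coefficient $B\bar A-J\bar I$:
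\begin{equation}
Tv_1'-\bar v_1\tilde T=(C-\bar r_1r_2)\cdot\Lambda\,.
\label{key}
\end{equation}
All products in this section converge. The kernels $T$, $v_i$ and $v_i'$ have inverse square singularities at $q_2'=0$, $q_i'=0$ and $q_{i+1}'=0$ respectively, and each is applied only to functions which vanish there.

\paragraph{The boost part.}
The vanishing of $[Z_2,H+\bar H]$ for $n=2$ and then for $n=3$ shows that its one-point and two-point terms vanish separately. Consequently $[{\cal B},H+\bar H]$ has no one-point terms, and on the link $j$ we may subtract $j+\frac12$ from all weights in ${\cal B}$. The two-point term is therefore
\[
-\tfrac12[e_1,r_2+\bar r_2]+\tfrac12[e_2,r_1+\bar r_1].
\]
The Jacobi identity gives $[e_1,r_2]-[e_2,r_1]=2G+[\mu_1-\mu_3,\tau]$. Because $r_1$ and $\bar r_2$ commute, $[e_1,\bar r_2]=[[r_1,\mu_2],\bar r_2]=r_1\bar r_2\cdot\Lambda$, and likewise $[e_2,\bar r_1]=-\bar r_1r_2\cdot\Lambda$. The three-point term is
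\[
(j+\tfrac12)[\tau_j,r_{j+2}]+(j+\tfrac32)[\tau_{j+1},r_j]=-[r_j,[r_{j+1},r_{j+2}]].
\]
It cancels the last sum in Eq.~(\ref{Z3}), and $G$ cancels as well. We are left with
\begin{equation}
4{\cal A}=-2\sum_i(E_+'')_i+\sum_i\Big([r_1-r_2+2\mu_1-2\mu_3,\tau]-2(r_1\bar r_2+\bar r_1r_2)\cdot\Lambda\Big)_i .
\label{A}
\end{equation}

\paragraph{The conservation law for $u_i$.}
Commutation of the LO kernel with the splitting of a reggeon produces the $2\to3$ vertex (see, e.g.,~\cite{BV}). We need one helicity component of this relation. Let $r$ move the only point of the shorter chain between $x_0$ and $x_3$, and let $y$ be its primed position. Subtracting the kernels, one finds
\begin{equation}
r_2d_1-d_1r=r_1d_2-d_2r=\rho,\qquad
\rho=\frac{\bar q_1\,q_3}{\pi(\bar x_1-\bar y)(\bar y-\bar x_0)(x_2-y)(x_3-y)}\,.
\label{rho}
\end{equation}
All link operators with $i=0$ or $i=n-1$ are set to zero. From Eqs.~(\ref{Eplus}), (\ref{rho}) and $E_+(0,0)=0$ it follows that
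\[
Hd_i-d_iH=\rho_{i-1}+\rho_i,\qquad g_iH-Hg_i=-\rho_{i-1}^\dagger .
\]
The second equality is the alternating sum of the adjoints of the first. These relations and the adjoint of Eq.~(\ref{rho}) give
\[
[d_ig_i,H]=-d_i\rho_{i-1}^\dagger-(\rho_{i-1}+\rho_i)g_i,\qquad
[d_ic_i,r_{i-1}]=d_i\rho_{i-1}^\dagger-\rho_{i-1}c_i .
\]
The operator $v_i$ commutes with the operator~(\ref{Eplus}), so that $[v_i,H]=[v_i,r_{i+1}]+[v_i'+d_ic_i,r_{i-1}]$. Using $g_i=-c_i-g_{i+1}$, we obtain
\[
[u_i,H]=\big([v_i,r_{i+1}]+\rho_ic_i+\rho_ig_{i+1}\big)-\big([r_{i-1},v_i']+\rho_{i-1}c_i+\rho_{i-1}g_i\big).
\]
The kernels appearing here involve no integration. With the help of Eq.~(\ref{diff}),
\begin{align*}
N[v_1,r_2]&=t\bar A-(B-J)\bar w,& N\rho c_1&=(B-J)\bar w,\\
N[r_1,v_2']&=t\bar J,& N\rho c_2&=t(\bar A-\bar J).
\end{align*}
Each line sums to $NT$. Hence $[u_i,H]=(T_i+\rho_ig_{i+1})-(T_{i-1}+\rho_{i-1}g_i)$. Since $\bar u_i=u_i-(r_i-\bar r_i)$ and $[r_i-\bar r_i,H]=\tau_i-\tau_{i-1}$, we arrive at
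\begin{equation}
[u_i+\bar u_i,H]={\cal J}_i-{\cal J}_{i-1},\qquad {\cal J}_i=T_i+\tilde T_i+2\rho_ig_{i+1}.
\label{current}
\end{equation}

\paragraph{The bilocal part.}
Let $M=r_1+2\mu_2+r_2$. The definition of $S_i$, together with $[r_i,\bar r_{i\pm1}]=0$ and the commutativity of the invariant operators of one pair, gives
\[
[S_i,H]=e_i+\tfrac12(\tau_{i-1}+\tau_i),\qquad S_{i+1}-S_i=\tfrac12(M+\bar M)_i .
\]
Using Eq.~(\ref{current}) and summing by parts, we have
\[
\Theta=\sum_ie_i(u_i+\bar u_i)+\frac12\sum_i\Big(\tau(u_1+\bar u_1+u_2+\bar u_2)-(M+\bar M){\cal J}\Big)_i .
\]

The nonlocal operators $g_i$ drop out of this expression. In the first sum $e_id_i=0$, because $E_+'(0,0)=0$. In the second we write $u_1=v_1'-d_1g_2$ and $u_2=v_2+d_2g_2$. The coefficient of $g_2$ is then
\[
\tau(d_2-d_1)-(M+\bar M)\rho .
\]
Now $\tau=[r_1-\bar r_1,r_2]=[r_1,r_2-\bar r_2]$ and $(r_i-\bar r_i)d_i=0$. By Eq.~(\ref{rho}), $\tau d_1=(r_1-\bar r_1)\rho$ and $\tau d_2=-(r_2-\bar r_2)\rho$, so the coefficient equals $-2M\rho$. It vanishes, since Eq.~(\ref{Lint}) gives
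\[
(r_1+\mu_2)\rho=\rho\cdot\ln\Big|\frac{x_2-y}{x_1-y}\Big|^2=-(r_2+\mu_2)\rho .
\]
Thus
\begin{equation}
\Theta=\sum_ie_i(v_i+\bar v_i)+\frac12\sum_i\Big(\tau(v_1'+\bar v_1'+v_2+\bar v_2)-(M+\bar M)(T+\tilde T)\Big)_i .
\label{Theta}
\end{equation}

\paragraph{The sum.}
The one-point term of $\Theta$ is $2\nu E_+'/\Delta$. There is no ambiguity at $\nu=m=0$, where $E_+'$ vanishes. The one-point term on the right-hand side of Eq.~(\ref{goal}) is therefore
\[
-4E''-8\nu E'/\Delta=16f,
\]
as required.

By Eq.~(\ref{vprop}), the two-point term of $-\Theta-\Theta^\dagger$ is
\[
(M-v_1-v_2')T+T(M-v_1'-v_2)+\refl
\]
We add the two-point term of Eq.~(\ref{A}) and use that the reflection of $v_2'T$ is $-\bar v_1\tilde T$. The two-point term on the right-hand side of Eq.~(\ref{goal}) becomes
\begin{align*}
&\big\{2(r_1+\mu_2)T+2T(r_2+\mu_2)+2[\mu_1-\mu_3,T]-v_1T-Tv_2\big\}\\
&\qquad-(Tv_1'-\bar v_1\tilde T)-2\bar r_1r_2\cdot\Lambda+\refl+\cc
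\end{align*}
By Eq.~(\ref{four}), the expression in braces equals
\[
T\cdot\Big(2\ln\Big|\frac{p^2q_1q_3'}{k_1k_2q_1'q_3}\Big|^2-\ln\Big|\frac{p^2q_1q_3'}{q_2q_2'q_1'q_3}\Big|^2\Big)=T\cdot\ell .
\]
By Eq.~(\ref{key}), the next two terms give $-(C+\bar r_1r_2)\cdot\Lambda$. After adding the reflected and conjugate terms we recover exactly $16W^c$ of Eq.~(\ref{Wc}). This proves Eq.~(\ref{goal}), and with it Eq.~(\ref{main}).

\paragraph{A local conserved charge.}
The calculation also splits the kernel into two commuting local parts:
\begin{gather*}
\K_c=\K_++\bar\K_+,\qquad [\K_+,\bar\K_+]={\cal O}(a^4),\\
\K_+=\frac a2(1-a\zeta(2))(\ln|q|^2-H)+a^2\Big(\frac32(n-1)\zeta(3)+\frac14Z_3-\frac12[X,H]\Big).
\end{gather*}
Commutativity follows from that of the LO charges and from the Jacobi identity. The bilocal contribution to $\K_+$ is given by Eq.~(\ref{Theta}). In the boost contribution the growing weights cancel, because $Z_2$ and $\bar Z_2$ each commute with $H$, and the three-point term again cancels against $Z_3$. So the conserved charge $\K_+-\bar\K_+$ is homogeneous along the chain and couples at most three neighbouring reggeons, like the kernel itself.

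In order $a^3$ the commutator $[\K_+,\bar\K_+]$ is a sum of terms which move one, two or three consecutive points. The cases $n=2,3,4$ show that they vanish separately. The same densities therefore commute on a closed chain with $n\ge4$. This gives a local NLO charge also for the planar colour singlet kernel built from the same vertices.

\section{Conclusion}

We have extended the M\"obius invariant form of the NLO adjoint kernel~\cite{FFLP} from two reggeons to any number of them. The invariant three-reggeon vertex is given by Eq.~(\ref{Wc}). The transformation~(\ref{main}) reduces the resulting kernel to the LO charges. For the planar adjoint chain this answers the question of NLO integrability~\cite{BFLV} in the affirmative, and it gives the eigenfunctions and the additive eigenvalues~(\ref{spectrum}).

These statements hold to the first order in the correction and concern the kernel~(\ref{standard}), which conserves the number of reggeons. For closed chains we have obtained one additional charge when $n\ge4$, but not the spectrum, and the three-gluon Odderon is not covered. To apply the results to amplitudes with eight or more particles, one also needs the NLO vertices which create and absorb the multi-reggeon states. They must be transformed with the same operators $O$ and $X$.

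\end{document}
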